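\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\RS}{RS}

\title{Separating hash families of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

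\maketitle

\begin{abstract}
A $t$-perfect hash family of fixed length $N$ over an alphabet of size $q$
has universe size $O(q^{\lceil N/(t-1)\rceil})$. Wei and Ge recently showed
that this exponent is correct. When $t-1$ does not divide $N$, their
construction loses a factor $q^{o(1)}$, and for $N=t\ge3$ the graph removal
lemma shows that an unbounded loss is necessary. We prove that
\[
        p_t(N,q)=\Theta\bigl(q^{\lceil N/(t-1)\rceil}\bigr)
\]
whenever $N\ge t^4$ and the remainder of $N$ modulo $t-1$ exceeds $(t-1)/2$.
A corresponding result holds for every separating type. For these lengths
it answers a question of Ge, Shangguan and Wang. The same conclusion for
any smaller nonzero remainder would yield graphs with polynomially many
induced matchings of linear size, whose existence is open. The proof
combines two constructions of Ruzsa--Szemer\'edi graphs with the
Nash-Williams--Tutte theorem.
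\end{abstract}

\section{Introduction}

A \emph{hash family} of length $N$ over an alphabet of size $q$ is an array
with $N$ rows, distinct columns and entries from that alphabet. The columns
form its \emph{universe}, and we also call them \emph{words}. Let $s\ge2$
and $1\le w_1\le\cdots\le w_s$. The family is \emph{separating of type}
$\{w_1,\ldots,w_s\}$ if, for all disjoint sets of words $C_1,\ldots,C_s$
with $|C_i|=w_i$, some row gives different symbols to any two words that
lie in different sets $C_i$. Let $C(N,q,\{w_1,\ldots,w_s\})$ be the largest
number of words in such a family, and put $u=w_1+\cdots+w_s$. The type
consisting of $t$ ones gives the \emph{$t$-perfect hash families}, and the
maximum is then written $p_t(N,q)$.

This definition~\cite{SWC} covers perfect hashing, frameproof codes
(type $\{1,w\}$) and secure frameproof codes (type $\{w,w\}$). The basic
problem at fixed length is to find the order of magnitude of the maximum
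as $q\to\infty$. The next theorem collects the general bounds. The upper
bound was proved by Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ}.
The first lower bound comes from the random construction of
Blackburn~\cite{Bla00}. The second is the recent theorem of Wei and
Ge~\cite{WG}, which extends work of Shangguan and Ge~\cite{SG} and of Wei,
Zhang and Ge~\cite{WZG}.

\begin{theorem}[Known bounds]\label{thm:known}
Fix $N$ and the type, and let $k=\lceil N/(u-1)\rceil$. As $q\to\infty$,
the number $C(N,q,\{w_1,\ldots,w_s\})$ is $O(q^k)$, is
$\Omega(q^{N/(u-1)})$, and is at least $q^{k-o(1)}$.
\end{theorem}

Thus the exponent is always $k$, and the order is $q^k$ when $(u-1)\mid N$.
For the other lengths the following question remains.

\begin{question}[Ge, Shangguan and Wang {\cite[Section~7]{GSW}}]
\label{ques:order}
Suppose that $(u-1)\nmid N$, and let $k=\lceil N/(u-1)\rceil$. Is
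$C(N,q,\{w_1,\ldots,w_s\})$ equal to $\Theta(q^k)$ or to $o(q^k)$?
\end{question}

The first alternative holds trivially for $k=1$, and it holds for
frameproof codes~\cite{Bla03a}. In all other cases that we know to have
been settled, the second alternative holds. Walker and Colbourn~\cite{WC}
conjectured that $p_3(3,q)=o(q^2)$, and this was proved in~\cite{SG}. Ge,
Shangguan and Wang~\cite{GSW} used the graph removal lemma to obtain
further such bounds at length $N=u$, including $p_t(t,q)=o(q^2)$ for all
$t\ge3$.

We show that, for a large set of lengths, the upper bound is attained up
to a constant factor. Write
\begin{equation}\label{eq:parameters}
 N=(u-1)(k-1)+r\quad(1\le r\le u-1),\qquad
 \nu=\min\Bigl\{\Bigl\lfloor\frac{u-1}{2}\Bigr\rfloor,\ u-1-w_s\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix a type $\{w_1,\ldots,w_s\}$ and a length $N$. If $k\ge u^3$ and
$r>\nu$, then, as $q\to\infty$,
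\[
        C(N,q,\{w_1,\ldots,w_s\})=\Theta(q^k).
\]
\end{theorem}

For every type, the condition $r>\nu$ holds for at least half of the
residue classes modulo $u-1$. For some types it excludes only one class.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $t\ge4$, $N\ge t^4$ and the remainder of $N$ modulo $t-1$ exceeds
$(t-1)/2$, then $p_t(N,q)=\Theta(q^{\lceil N/(t-1)\rceil})$.
\item If $w\ge2$, $N\ge(w+2)^4$ and $N\not\equiv1\pmod{w+1}$, then both
$C(N,q,\{2,w\})$ and $C(N,q,\{1,1,w\})$ are
$\Theta(q^{\lceil N/(w+1)\rceil})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both parts $N\ge u^4$, so $k\ge u^3$. We have
$\nu=\lfloor(t-1)/2\rfloor$ in (i) and $\nu=1$ in (ii).
\end{proof}

Part (i) also applies to codes with the $w$-identifiable parent property.
For $t=\lfloor(w+2)^2/4\rfloor$, every $t$-perfect hash family is such a
code~\cite{SSW}, and every such code has $O(q^{\lceil N/(t-1)\rceil})$
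words~\cite{AS,Bla03b}. Their maximum size is therefore determined up to a
constant factor for the same lengths.

The threshold $\nu$ has a structural meaning. Let $\RS(n,T)$ be the largest
number of edges in a bipartite graph with $n$ vertices on each side whose
edges can be partitioned into at most $T$ induced matchings.

\begin{proposition}\label{prop:converse}
Suppose that $w_1=1$, $k\ge2$ and $1\le r\le\nu$. Then
\[
        C(N,q,\{w_1,\ldots,w_s\})=O\bigl(\RS(q^{k-1},q)\bigr).
\]
\end{proposition}

For $k=2$, the right side is $o(q^2)$ by the theorem of Ruzsa and
Szemer\'edi~\cite{RSz}. For $k\ge3$, a lower bound $\Omega(q^k)$ would give
graphs on $2n$ vertices consisting of $\Omega(n^{1/(k-1)})$ induced
matchings of size $\Omega(n)$. Fischer et al.~\cite{FLNRRS} obtained
$n^{\Omega(1/\log\log n)}$ such matchings, and it is a well-known open
problem whether any fixed power of $n$ is possible; see~\cite{FHS,GKK}.
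So, for perfect hash families of large length, Theorem~\ref{thm:main}
covers every residue class that can be covered without solving that
problem. We do not decide Question~\ref{ques:order} when $k\ge3$ and
$r\le\nu$, or when $k<u^3$ and $r>\nu$. The bound $u^3$ has not been
optimized.

\subsection{Main ideas}

As in~\cite{WG}, we start with a generic linear code of dimension $k$ and
describe a failure of separation by a multigraph of collisions. A
Behrend-type construction~\cite{Beh} colours the code and keeps one colour
class, which is where the factor $q^{o(1)}$ is lost. We keep a constant
proportion of all the words, and we make the collisions themselves force
certain words to have the same colour.

Each symbol has two components, a short \emph{tag} and a long \emph{body}.
The tags of a word are the values of a polynomial of degree at most $k$.
Its top coefficient encodes the colour of the word, and its other $k$
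coefficients are free. The tags therefore cost nothing in density, while
two words with $k+1$ common tags have the same colour. Distinct words will
share at most $k-1$ symbols, so additional common tags must come from
somewhere else. This leaves three tasks.

The first is to spread equality of tags. We translate the bodies by vectors
that encode the tags, and we fix finitely many inner products to constant
precision. This adapts the construction of Fischer et al.~\cite{FLNRRS} and
costs a constant factor. As a result, if two words collide in row $j$ and
are also joined by enough other collisions, then all the words involved
have the same $j$th tag (Lemma~\ref{lem:tags}). Only $q^{O(1/\log\log q)}$
tags can be handled in this way.

The second task is to work with two words of equal colour instead of
three. For this we use the concentration argument of Alon, Moitra and
Sudakov~\cite{AMS}. After a negligible set of vectors is discarded, the
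midpoint of two distinct vectors of the same colour is always a discarded
vector (Lemma~\ref{lem:midpoint}). This needs $q^{O(1/\log\log q)}$
colours, which is exactly what the tags can carry.

For example, let $c_1,c_2,c_3,c_4$ be words in which consecutive words
share $k-1$ rows, while $c_1,c_3$ share a row $j$ and $c_2,c_4$ share a row
$j'$, all these rows being distinct. The tags in rows $j$ and $j'$ spread
to both $c_2$ and $c_3$. These two words now have $k+1$ common tags and
hence the same colour. The midpoint argument for $c_1,c_2,c_3$ shows that
$c_2$ and $c_3$ share row $j$ as well, which is a contradiction.

The third task is to treat every collision graph. Tree packing shows that
a dense collision graph has a spanning tree of pairs that share almost $k$
rows (Lemma~\ref{lem:structure}). Counting the edges outside this tree
then gives $r\le\nu$ (Lemma~\ref{lem:tree}).

\medskip
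\noindent\textbf{Organization and notation.}
Section~\ref{sec:colourings} gives the colourings, and
Section~\ref{sec:matrix} gives the linear identities.
Section~\ref{sec:code} builds the code. Section~\ref{sec:propagation}
shows how collisions spread, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. Proposition~\ref{prop:converse} is proved in
Section~\ref{sec:converse}.

We put $[n]=\{1,\ldots,n\}$ and use $\|\cdot\|$ for the Euclidean norm. A
\emph{constant} may depend on $u$, $k$ and $N$, but not on $q$. In
Sections~\ref{sec:matrix}--\ref{sec:proof} we assume that $k\ge u^3$. Note
that $N\ge k$.

\section{Colourings of integer grids}
\label{sec:colourings}

We begin with two packing facts.

\begin{lemma}[Separated classes]\label{lem:separated}
A finite subset of $\Z^n$ can be coloured with $5^n$ colours so that
distinct points $x,y$ of the same colour satisfy $\|x-y\|^2\ge n$.
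\end{lemma}

\begin{proof}
The number of $x\in\Z^n$ with $\|x\|^2<n$ is at most
\[
 \sum_{x\in\Z^n}e^{n-\|x\|^2}=\Bigl(e\sum_{j\in\Z}e^{-j^2}\Bigr)^n<5^n.
\]
Hence a greedy colouring succeeds.
\end{proof}

\begin{corollary}\label{cor:sphere}
For every positive integer $K$, the grid $\{0,\ldots,K-1\}^n$ contains at
least $(K/5)^n/(K^2n)$ vectors of equal norm whose pairwise squared
distances lie between $n$ and $K^2n$.
\end{corollary}

\begin{proof}
The squared norm takes at most $K^2n$ values. Take the most common pair
consisting of a squared norm and a colour from Lemma~\ref{lem:separated}.
\end{proof}

For a positive integer $d$, let $p=p(d)$ be the least prime with
$p\ge d^{1/5}$. Bertrand's postulate gives $p\le2d^{1/5}$. Put
\[
        m=m(d)=p^6,\qquad R=\Z/m\Z,
\]
and represent the elements of $R$ by $0,\ldots,m-1$. In the next two lemmas
$d$ is sufficiently large; in particular, $p$ is odd. The first is a
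version of the argument in~\cite{AMS}.

\begin{lemma}[Midpoints]\label{lem:midpoint}
There are a set $T\subseteq R^d$ of density $1-O(d^{-1/5})$ and a colouring
$\chi$ of $R^d$ with at most $10^{6d}$ colours with the following property.
If $z_1,z_2,z_3\in T$, $z_1+z_2=2z_3$ and $\chi(z_1)=\chi(z_2)$, then
$z_1=z_2$.
\end{lemma}

\begin{proof}
Put $n=6d$. For $z\in R^d$, let $\bar z\in\{0,\ldots,p-1\}^n$ list the
base-$p$ digits of all entries of $z$. For uniformly random $z$, let $E$ be
the mean of $\|\bar z\|^2$. The variance is at most $np^4$. By Chebyshev's
inequality, the complement of
\[
        T=\bigl\{z:\bigl|\|\bar z\|^2-E\bigr|<n/8\bigr\}
\]
has density at most $64p^4/n=O(d^{-1/5})$. Let $\chi(z)$ consist of
$\bar z\bmod2$ and the colour of $\bar z$ in Lemma~\ref{lem:separated}.

Let $z_1,z_2,z_3$ satisfy the hypotheses, and suppose that $z_1\ne z_2$.
The vector $(\bar z_1+\bar z_2)/2$ has entries in $\{0,\ldots,p-1\}$. Since
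$2$ is invertible in $R$, it equals $\bar z_3$. Therefore
\[
 \|\bar z_3\|^2
 =\frac{\|\bar z_1\|^2+\|\bar z_2\|^2}{2}
  -\frac{\|\bar z_1-\bar z_2\|^2}{4}
 <E+\frac n8-\frac n4,
\]
which contradicts $z_3\in T$.
\end{proof}

The second lemma uses the bilinear form of Behrend's argument, which
Beker~\cite{Bek} applied to skew corners.

\begin{lemma}[Skew corners]\label{lem:skew}
There is a colouring $\psi$ of $R^d\times R^d$ with at most $5^d$ colours
with the following property. If $(x_1,y_1)$, $(x_2,y_2)$ and $(x_3,y_3)$
have the same colour, $y_1=y_2$ and $y_3-y_1=x_1-x_2$, then $y_3=y_1$.
\end{lemma}

\begin{proof}
Let $\psi(x,y)$ record which entries of $x$ and $y$ are less than $m/2$,
together with the integers $\langle x,y\rangle$ and $\|y\|^2$. There are at
most $4^d(dm^2)^2\le5^d$ colours.

Under the hypotheses, all entries of the integer vectors $y_3-y_1$ and
$x_1-x_2$ have absolute value less than $m/2$. These vectors are congruent
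modulo $m$, so they are the same integer vector $\delta$. Now
$\langle\delta,y_1\rangle=\langle x_1,y_1\rangle-\langle x_2,y_2\rangle=0$.
Hence $\|y_3\|^2=\|y_1\|^2+\|\delta\|^2$, and so $\delta=0$.
\end{proof}

\section{The generic matrix}
\label{sec:matrix}

A \emph{labelled graph} is a loopless multigraph $H$ with at most $u$
vertices, together with an injection $\rho:E(H)\to[N]$. Up to isomorphism
there are finitely many labelled graphs. We denote the ends of an edge $e$
by $e^+$ and $e^-$, in either order. An edge \emph{crosses} a partition of
the vertex set if its ends lie in different parts.

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tut}]\label{thm:NWT}
A loopless multigraph has $k$ edge-disjoint spanning trees if and only if
every partition $\calP$ of its vertex set is crossed by at least
$k(|\calP|-1)$ edges.
\end{theorem}

The rows of our matrix are the linear forms in the next lemma. The use of
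tree packings to show that such determinants are nonzero is standard in
rigidity theory~\cite{WW}, and it also appears in~\cite{WG}.

\begin{lemma}[Generic forms]\label{lem:generic}
There are linear forms $\ell_1,\ldots,\ell_N$ on $\Q^k$ with integer
coefficients such that the following holds. If a labelled graph $H$ has
$k$ edge-disjoint spanning trees and vectors $a_f\in\Q^k$, $f\in V(H)$,
satisfy
\[
        \ell_{\rho(e)}(a_{e^+}-a_{e^-})=0\qquad(e\in E(H)),
\]
then all $a_f$ are equal. In particular, any $k$ of the forms are linearly
independent.
\end{lemma}

\begin{proof}
Regard the coefficients of the forms as indeterminates. Fix $H$ and its
trees, and set $a_f=0$ at one vertex. The tree edges give a square linear
system in the remaining unknowns. Since labels are distinct, we may
specialize every form on the $i$th tree to the $i$th coordinate function.
The specialized system has only the zero solution, so the determinant is a
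nonzero polynomial. Choose an integer point at which none of these
finitely many polynomials vanishes. The last assertion is the case of two
vertices joined by $k$ edges.
\end{proof}

Fix these forms for the rest of the construction.

\begin{definition}[Braced graphs]\label{def:braced}
Let $g,g'$ be distinct vertices of a labelled graph $H$. We say that $H$ is
\emph{braced at $(g,g')$} if every partition $\calP$ of $V(H)$ that has at
least two parts, and has $g$ and $g'$ in the same part, is crossed by more
than $k(|\calP|-1)$ edges.
\end{definition}

\begin{lemma}[Elimination]\label{lem:elimination}
Let $H$ be braced at $(g,g')$. Let $e_0\in E(H)$, $f,f'\in V(H)$ and
$i\in[N]$. There are a linear form $\phi$ on $\Q^k$ and rational numbers
$\beta_e$ such that
\begin{equation}\label{eq:elimination}
 \ell_i(a_f-a_{f'})=\phi(a_g-a_{g'})
 +\sum_{e\in E(H)\setminus\{e_0\}}\beta_e\,\ell_{\rho(e)}(a_{e^+}-a_{e^-})
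\end{equation}
for every assignment of vectors in $\Q^k$ to the vertices of $H$.
\end{lemma}

\begin{proof}
Delete $e_0$, identify $g$ with $g'$, and discard loops. By
Theorem~\ref{thm:NWT}, the resulting graph has $k$ edge-disjoint spanning
trees. By Lemma~\ref{lem:generic}, the left side of \eqref{eq:elimination}
vanishes whenever $a_g=a_{g'}$ and all the edge terms on the right vanish.
It is therefore a linear combination of those edge terms and the
coordinates of $a_g-a_{g'}$.
\end{proof}

\begin{definition}[Short paths]\label{def:path}
A \emph{short path} is a labelled graph with vertices $f_0,\ldots,f_n$,
where $n\ge2$, in which every edge joins consecutive vertices and the sets
$I_i$ of labels on the pairs $f_{i-1}f_i$ satisfy
\[
        |I_i|\le k-1\quad(i\in[n]),\qquad \sum_{i=1}^n(k-|I_i|)\le k-1.
\]
We write $L_i$ for the rational span of the forms $\ell_l$ with $l\in I_i$.
\end{definition}

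\begin{lemma}\label{lem:path}
A short path is braced at $(f_0,f_n)$. Moreover, for every $j\in[N]$ and
every $n'\in[n-1]$, there is a linear form $Y$ on $\Q^k$ such that
\begin{equation}\label{eq:Y}
        Y+\ell_j\in L_i\quad(i\le n'),\qquad Y\in L_i\quad(i>n').
\end{equation}
\end{lemma}

\begin{proof}
Let $\calP$ be a partition as in Definition~\ref{def:braced}. The walk
$f_0,\ldots,f_n$ visits every part and ends in the part where it began. So
at least $|\calP|$ consecutive pairs have their ends in different parts.
These pairs carry at least $k|\calP|-(k-1)$ edges, which proves the first
assertion.

Let $D_i\subseteq\Q^k$ be the common kernel of the forms in $L_i$. Suppose
that $x_i\in D_i$ and $x_1+\cdots+x_n=0$, and put
$a_{f_i}=x_1+\cdots+x_i$. Then $a_{f_0}=a_{f_n}$, and all edge equations
hold. Apply Theorem~\ref{thm:NWT} and Lemma~\ref{lem:generic} to the graph
with $f_0$ and $f_n$ identified. They show that all $a_{f_i}$ are equal, so
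every $x_i$ is zero. Thus the sum of the spaces $D_i$ is direct. We can
therefore choose $Y$ equal to $-\ell_j$ on $D_i$ for $i\le n'$ and equal to
zero on $D_i$ for $i>n'$.
\end{proof}

\begin{definition}[The two families of forms]\label{def:families}
Fix one identity \eqref{eq:elimination} for each of the finitely many
choices of data in Lemma~\ref{lem:elimination}. Let $\Phi$ be the set of
forms $\phi$ that occur.

For each short path, each $j$ that is not one of its labels, and each
$n'\in[n-1]$, fix a form $Y$ and the linear combinations that witness
\eqref{eq:Y}. For every $i>n'$, write $Y=\sum_{l\in I_i}\eta_l\ell_l$ and
form
\begin{equation}\label{eq:z}
        z(b_1,\ldots,b_N)=b_j-\sum_{l\in I_i}\eta_lb_l.
\end{equation}
Let $\calZ$ be the set of all forms $z$ obtained in this way.
\end{definition}

Both families have constant size, and only finitely many rational numbers
have been chosen. We shall take $p$ so large that it divides none of their
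denominators and none of the determinants of $k$ distinct forms $\ell_i$.
Then all the fixed identities hold over $R$. We apply them coordinatewise
to $a\in(R^d)^k$, so that $\ell_i(a)$ and $\phi(a)$ lie in $R^d$. For every
$k$-set $I\subseteq[N]$,
\begin{equation}\label{eq:MDS}
        a\longmapsto(\ell_i(a))_{i\in I}
        \quad\text{is a bijection of }(R^d)^k.
\end{equation}

\section{The code}
\label{sec:code}

We first choose the parameters. Put $A=10^{6|\calZ|}5^{N|\Phi|}$. For large
$q$, let $d$ be the largest integer with $2(A\,m(d))^d\le q$, and take $p$,
$m$ and $R$ as in Section~\ref{sec:colourings}. Then $d\to\infty$ as
$q\to\infty$. Since $m(d+1)\le4^6m(d)$ and $m=O(d^{6/5})$, the maximality
of $d$ gives
\[
        q<2(4^6Am)^{d+1}\le(4^7A)^dm^d.
\]
By Bertrand's postulate there is a prime $Q$ such that $q_0=Qm^d$ satisfies
$q/2<q_0\le q$. Then
\begin{equation}\label{eq:Q}
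        A^d\le Q\le(4^7A)^d.
\end{equation}
The family $\Phi$ is nonempty, so $Q>N$ for large $q$. Our alphabet is
$\F_Q\times R^d$, which has $q_0$ elements.

Let $d_0=\lfloor d/N^2\rfloor$. Choose disjoint blocks of $d_0$ coordinates
in $[d]$, one for each pair $(i,j)\in[N]^2$. For $x\in R^d$, let
$x^{(i,j)}$ be its restriction to block $(i,j)$. Put $K=10(4^7A)^{2N^2}$.
By Corollary~\ref{cor:sphere} and \eqref{eq:Q}, for large $d$ there are
integer vectors $\mathbf v_\sigma\in\Z^{d_0}$, $\sigma\in\F_Q$, of equal
norm, with
\[
        d_0\le\|\mathbf v_\sigma-\mathbf v_\tau\|^2\le K^2d_0
        \qquad(\sigma\ne\tau).
\]
Let $\mu=\lfloor m/(2K^2d_0)\rfloor$. As $m\ge d^{6/5}$, we have
$\mu\ge m/(4K^2d_0)$ for large $d$. Hence
\begin{equation}\label{eq:gap}
        \frac{m}{4K^2}\le\mu\|\mathbf v_\sigma-\mathbf v_\tau\|^2\le\frac m2
        \qquad(\sigma\ne\tau).
\end{equation}

\begin{definition}[Candidates]\label{def:candidates}
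A \emph{candidate} is a pair $c=(P_c,a_c)$, where $P_c\in\F_Q[X]$ has
degree at most $k$ and $a_c\in(R^d)^k$. Its symbol in row $i\in[N]$
consists of the \emph{tag} $P_c(i)$ and the \emph{body}
\[
        b_i(c)=\ell_i(a_c)+\omega_i(P_c).
\]
Here the \emph{offset} $\omega_i(P)\in R^d$ equals $2\mu\mathbf v_{P(j)}$
on block $(i,j)$ for each $j\in[N]$, and is zero in all other coordinates.
Two candidates \emph{agree in row $i$} if they have the same tag and the
same body in that row.
\end{definition}

For $z\in\calZ$, write $z(c)=z(b_1(c),\ldots,b_N(c))\in R^d$.

\begin{definition}[Fingerprints and phases]\label{def:fingerprint}
Take $T$, $\chi$ and $\psi$ from Lemmas~\ref{lem:midpoint} and
\ref{lem:skew}. A candidate $c$ is \emph{typical} if $z(c)\in T$ for all
$z\in\calZ$. Its \emph{fingerprint} $h(c)$ is the list of colours
\[
        \chi(z(c))\quad(z\in\calZ),\qquad
        \psi\bigl(\phi(a_c),\ell_j(a_c)\bigr)\quad(\phi\in\Phi,\ j\in[N]).
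\]
Its \emph{phases} are the elements
\[
        \alpha_{\phi,i,j}(c)
        =\bigl\langle\phi(a_c)^{(i,j)},\mathbf v_{P_c(j)}\bigr\rangle\in R
        \qquad(\phi\in\Phi,\ i,j\in[N]).
\]
\end{definition}

There are at most $A^d\le Q$ fingerprints, so we regard them as elements of
$\F_Q$.

\begin{proposition}[The code]\label{prop:code}
There is a set $\calC$ of $\Omega(q^k)$ typical candidates such that the
following hold for all $c,c'\in\calC$.
\begin{enumerate}[label=\textup{(C\arabic*)},nosep]
\item\label{C1} If $c\ne c'$, then $c$ and $c'$ agree in at most $k-1$ rows.
\item\label{C2} If $P_c=P_{c'}$, then $h(c)=h(c')$.
\item\label{C3} The representatives of corresponding phases of $c$ and $c'$
differ by less than $m/(4K^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $Qq_0^k$ candidates. Each form \eqref{eq:z} involves at most $k$
bodies, one of them with coefficient $1$. By \eqref{eq:MDS}, the vector
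$z(c)$ is therefore uniform on $R^d$ when $P_c$ is fixed and $a_c$ is
uniform. So for large $q$, the number $M$ of typical candidates is at least
$Qq_0^k/2$.

Choose a uniformly random permutation $\theta$ of $\F_Q$. Independently,
mark each candidate with probability $\eps=1/(2\binom Nk)$. Select a
typical candidate $c$ if it is marked and the coefficient of $X^k$ in $P_c$
equals $\theta(h(c))$. The selected candidates satisfy \ref{C2}, and their
expected number is $\eps M/Q$.

Fix a candidate $c$ and a set $I$ of $k$ rows. Exactly $Q$ polynomials of
degree at most $k$ agree with $P_c$ on $I$, and their coefficients of $X^k$
are distinct. By \eqref{eq:MDS}, each of them belongs to exactly one
candidate that agrees with $c$ in all rows of $I$. Let $c'$ be one of the
$Q-1$ such candidates other than $c$. If $h(c)=h(c')$, then $c$ and $c'$
cannot both be selected. Otherwise they are both selected with probability
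at most $\eps^2/(Q(Q-1))$. Thus the expected number of selected candidates
that agree with another selected candidate in $k$ rows is at most
\[
        M\binom Nk\frac{\eps^2}{Q}=\frac{\eps M}{2Q}.
\]
Delete all of them. For some outcome, at least
$\eps M/(2Q)\ge\eps q_0^k/4$ candidates remain, and they satisfy \ref{C1}.

Finally, classify the remaining candidates by the integers
$\lfloor4K^2\alpha_{\phi,i,j}(c)/m\rfloor$. The number of classes is at
most the constant $(4K^2)^{N^2|\Phi|}$. A largest class is the required
set $\calC$.
\end{proof}

By \ref{C1} and $N\ge k$, the members of $\calC$ give distinct columns. We
call them words from now on.

\section{Propagation of collisions}
\label{sec:propagation}

A \emph{collision graph} is a labelled graph whose vertices are distinct
words of $\calC$, such that the ends of every edge $e$ agree in row
$\rho(e)$. A set of words is \emph{pure} if all its members have the same
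polynomial. A pair that is not pure is \emph{mixed}. A mixed pair has the
same tag in at most $k$ rows. A pure pair has equal offsets, so
\begin{equation}\label{eq:pure}
        b_i(c)-b_i(c')=\ell_i(a_c-a_{c'})
        \qquad(i\in[N],\ P_c=P_{c'}).
\end{equation}

The first lemma spreads tags and makes no assumption on the polynomials.

\begin{lemma}[Tags]\label{lem:tags}
Let a collision graph $H$ be braced at $(g,g')$, and suppose that
$P_g(j)=P_{g'}(j)=\sigma$. Then $P_f(j)=\sigma$ for every $f\in V(H)$.
\end{lemma}

\begin{proof}
Since $H$ is braced, every vertex can be reached from $g$ or $g'$ along
edges. It is therefore enough to consider an edge $e_0=ff'$ with
$P_f(j)=\sigma$, and to show that $\tau=P_{f'}(j)$ equals $\sigma$.

Put $i=\rho(e_0)$, and restrict the identity \eqref{eq:elimination} to
block $(i,j)$. Every edge $e\ne e_0$ has a label different from $i$, so the
offsets in row $\rho(e)$ vanish on this block. The collision along $e$ thus
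makes its term in \eqref{eq:elimination} zero. The collision along $e_0$
gives
\[
        \ell_i(a_f-a_{f'})^{(i,j)}=2\mu(\mathbf v_\tau-\mathbf v_\sigma).
\]
Hence $\phi(a_g-a_{g'})^{(i,j)}=2\mu(\mathbf v_\tau-\mathbf v_\sigma)$.
Take the inner product with $\mathbf v_\sigma$. Since
$\|\mathbf v_\sigma\|=\|\mathbf v_\tau\|$, we obtain
\[
        \alpha_{\phi,i,j}(g)-\alpha_{\phi,i,j}(g')
        +\mu\|\mathbf v_\sigma-\mathbf v_\tau\|^2\equiv0\pmod m.
\]
If $\tau\ne\sigma$, then \eqref{eq:gap} and \ref{C3} place the left side
strictly between $0$ and $m$. So $\tau=\sigma$.
\end{proof}

The next two lemmas spread whole symbols.

\begin{lemma}[Pure graphs]\label{lem:pure}
Let a collision graph $H$ be braced at $(g,g')$, and suppose that $V(H)$ is
pure. If $g$ and $g'$ agree in row $j$, then all vertices of $H$ agree in
row $j$.
\end{lemma}

\begin{proof}
Let $f$ be a vertex other than $g$ and $g'$. By \eqref{eq:pure}, all edge
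terms in \eqref{eq:elimination} vanish. So there is $\phi\in\Phi$ with
\[
        \ell_j(a_f)-\ell_j(a_g)=\phi(a_g)-\phi(a_{g'}).
\]
Also $\ell_j(a_g)=\ell_j(a_{g'})$. By \ref{C2}, the three points
$(\phi(a_c),\ell_j(a_c))$ with $c=g,g',f$ have the same colour under
$\psi$. Lemma~\ref{lem:skew} gives $\ell_j(a_f)=\ell_j(a_g)$. Since
$P_f=P_g$, the words $f$ and $g$ agree in row $j$.
\end{proof}

\begin{lemma}[Paths with one mixed pair]\label{lem:mixed}
Let a collision graph be a short path $f_0,\ldots,f_n$ in which at most one
consecutive pair is mixed. Suppose that $f_0$ and $f_n$ agree in a row $j$
that is not a label of the path. Then all $f_i$ agree in row $j$.
\end{lemma}

\begin{proof}
The tags in row $j$ are equal by Lemmas~\ref{lem:path} and \ref{lem:tags}.
Fix $n'\in[n-1]$. We show that $b_j(f_{n'})=b_j(f_0)$.

After reversing the path if necessary, we may assume that
$\{f_0,\ldots,f_{n'}\}$ is pure. Choose $i_0>n'$ such that $f_{i-1}f_i$ is
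pure for every $i\ne i_0$. Take $Y=\sum_{l\in I_{i_0}}\eta_l\ell_l$ from
Definition~\ref{def:families}, and put
\[
        y(c)=\sum_{l\in I_{i_0}}\eta_lb_l(c),\qquad z(c)=b_j(c)-y(c).
\]
Then $z\in\calZ$.

We have $y(f_{i_0-1})=y(f_{i_0})$, because these two words agree in all
rows of $I_{i_0}$. For $i\ne i_0$, equation \eqref{eq:pure} shows that
every form in $L_i$ from the fixed expansions vanishes on
$a_{f_i}-a_{f_{i-1}}$, and that
\[
        y(f_i)-y(f_{i-1})=Y(a_{f_i}-a_{f_{i-1}}).
\]
By \eqref{eq:Y}, it follows that $y+b_j$ is constant on
$f_0,\ldots,f_{n'}$ and that $y$ is constant on $f_{n'},\ldots,f_n$.

Put $\delta=b_j(f_{n'})-b_j(f_0)$. Then $y(f_n)=y(f_{n'})=y(f_0)-\delta$.
Since $b_j(f_n)=b_j(f_0)$,
\[
        z(f_n)=z(f_0)+\delta,\qquad z(f_{n'})=z(f_0)+2\delta.
\]
All three words are typical, and $\chi(z(f_0))=\chi(z(f_{n'}))$ by
\ref{C2}. Lemma~\ref{lem:midpoint} gives $2\delta=0$, so $\delta=0$.
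\end{proof}

\section{Dense collision graphs and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix a collision graph $G$. For a nonempty set $U\subseteq V(G)$, let $e(U)$
be the number of edges inside $U$, and define the \emph{deficiency}
\[
        \df(U)=k(|U|-1)-e(U).
\]
The \emph{length} of a pair of vertices is its deficiency, that is, $k$
minus the number of edges joining the pair. By \ref{C1}, every length is at
least $1$. In this section a \emph{tree on $U$} is a tree with vertex set
$U$ whose \emph{links} are pairs of vertices. Its length is the sum of the
lengths of its links.

\begin{lemma}[Counting chords]\label{lem:tree}
Suppose that there is a tree on $U$ of length $\Lambda\le k-1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item We have $\df(U)\ge\Lambda/2$.
\item If $|U|\ge2$ and $B\subseteq U$ contains no edge of $G$, then
$\df(U)\ge|B|$.
\end{enumerate}
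\end{lemma}

\begin{proof}
Call an edge inside $U$ a \emph{chord} if its ends do not form a link. The
links carry $k(|U|-1)-\Lambda$ edges, so
\begin{equation}\label{eq:chords}
        \df(U)=\Lambda-\#\{\text{chords}\}.
\end{equation}
The ends of a chord are joined in the tree by a path with at least two
links, and we say that the chord \emph{uses} these links. The edges of $G$
on these links form a short path. Call the chord \emph{good} if it uses at
most one mixed link, and \emph{bad} otherwise.

Let $\pi$ be a link of length $\lambda_\pi$. Its ends agree in the
$k-\lambda_\pi$ rows that label its edges. By Lemmas~\ref{lem:path} and
\ref{lem:tags}, they also have the same tag in the row of each chord that
uses $\pi$. By Lemma~\ref{lem:mixed}, they agree in the row of each good
chord that uses $\pi$. All these rows are distinct. Therefore:
\begin{enumerate}[label=(\alph*),nosep]
\item a mixed link $\pi$ is used by at most $\lambda_\pi$ chords;
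\item every link $\pi$ is used by at most $\lambda_\pi-1$ good chords, by
\ref{C1}.
\end{enumerate}

For (i), count the pairs consisting of a chord and a link that it uses, in
which the chord is good or the link is mixed. Each chord is in at least two
such pairs. By (a) and (b), each link $\pi$ is in at most $\lambda_\pi$ of
them. So there are at most $\Lambda/2$ chords, and \eqref{eq:chords}
gives (i).

For (ii), let $\Lambda_0$ and $\Lambda_1$ be the total lengths of the pure
and the mixed links, respectively. Let $B_1$ be the set of vertices of $B$
all of whose links are mixed, and put $B_0=B\setminus B_1$. Every link has
length at most $k-1$ and so carries an edge. Hence no link has both ends in
$B$, and there are at least $|B_0|$ pure links. Every good chord uses a
pure link. By (b), there are at most $\Lambda_0-|B_0|$ good chords.

Give each mixed link $\pi$ a weight $\gamma_\pi$. The weight is $0$ if
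$\pi$ contains a vertex of $B_1$ that is a leaf of the tree, $1/2$ if it
contains a vertex of $B_1$ that is not a leaf, and $1$ otherwise. Then
$\sum_\pi(1-\gamma_\pi)\ge|B_1|$, where the sum is over the mixed links.

The mixed links used by a bad chord have total weight at least $1$. Indeed,
if its tree path has an interior vertex in $B_1$, the two links at that
vertex have weight $1/2$ each. Otherwise at most one link of the path meets
$B_1$, since the chord does not have both ends in $B$. The path has at
least two mixed links, so one of them has weight $1$. By (a), the number of
bad chords is therefore at most
\[
        \sum_\pi\gamma_\pi\lambda_\pi
        \le\Lambda_1-\sum_\pi(1-\gamma_\pi)\le\Lambda_1-|B_1|.
\]
There are thus at most $\Lambda-|B|$ chords, and \eqref{eq:chords}
gives (ii).
\end{proof}

Call a pair of vertices \emph{close} if its length is less than $2u$. A
tree of close pairs has length less than $2u^2\le k$, so
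Lemma~\ref{lem:tree} applies to it.

\begin{lemma}[Trees of close pairs]\label{lem:structure}
If $\df(U)<u$, then there is a tree on $U$ all of whose links are close.
\end{lemma}

\begin{proof}
Let $U$ be a counterexample that is minimal under inclusion. The close
pairs in $U$ form a graph with components $U_1,\ldots,U_n$, where $n\ge2$.
Every nonempty proper subset $X$ of $U$ has $\df(X)\ge0$. Indeed, either
$\df(X)\ge u$, or minimality lets us apply Lemma~\ref{lem:tree}(i). If $X$
also meets two different components, then minimality gives
$\df(X)\ge u>\df(U)$.

The number of edges crossing a partition $\calP$ of $U$ is
\begin{equation}\label{eq:crossing}
        k(|\calP|-1)-\df(U)+\sum_{X\in\calP}\df(X).
\end{equation}
Consequently, the induced graph $G[U]$ is braced at $(g,g')$ whenever $g$
and $g'$ lie in different components.

Let $J$ be the set of labels of the edges between different components. By
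Lemma~\ref{lem:tags}, all words of $U$ have the same tag in each row of
$J$. If $|J|\ge k+1$, then $U$ is pure. Lemma~\ref{lem:pure} then shows
that its words agree in all rows of $J$, contrary to \ref{C1}. So
$|J|\le k$.

Apply \eqref{eq:crossing} to the partition into components. Since
$\df(U)<u\le k$, we get
\[
        n=2,\qquad \df(U_1)+\df(U_2)\le\df(U)\le u-1,\qquad |J|>k-u.
\]
Choose trees of close pairs on $U_1$ and $U_2$. By
Lemma~\ref{lem:tree}(i), their lengths sum to at most $2u-2$. There are at
most $u^2/4$ pairs with one vertex in each component, and
$|J|>k-u\ge u^3/2$. So one of these pairs carries at least $2u$ edges. This
pair is not close, so its length lies between $2u$ and $k-2u$.

Adding this pair to the two trees gives a tree on $U$ whose length lies
between $2u$ and $k-2$. Lemma~\ref{lem:tree}(i) now gives $\df(U)\ge u$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
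The upper bound is part of Theorem~\ref{thm:known}. The code $\calC$ of
Proposition~\ref{prop:code} has $\Omega(q^k)$ words over an alphabet of
size at most $q$. We show that it has the required separating type.

Suppose that disjoint sets $C_1,\ldots,C_s\subseteq\calC$ with $|C_i|=w_i$
are separated by no row, and let $U$ be their union. For each row, choose
two words from different sets $C_i$ that agree in it, and join them by an
edge labelled with that row. This gives a collision graph on $U$ with $N$
edges, none of them inside $C_s$. By \eqref{eq:parameters},
\[
        \df(U)=k(u-1)-N=u-1-r<u.
\]
Lemma~\ref{lem:structure} gives a tree of close pairs on $U$. Its length is
at least $u-1$ and at most $k-1$. Both parts of Lemma~\ref{lem:tree}, with
$B=C_s$, yield
\[
        u-1-r\ge\max\Bigl\{\frac{u-1}{2},\ w_s\Bigr\}.
\]
This says that $r\le\nu$, contrary to the hypothesis.
\end{proof}

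\section{The remaining residues}
\label{sec:converse}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Put $S=\RS(q^{k-1},q)$, and note that $S\ge q^{k-1}$. Consider a family of
length $N$ and of the given type. Split its rows into $r$ \emph{large}
groups of size $2k-1$ and $u-1-2r$ \emph{small} groups of size $k-1$. A
triple of distinct words is \emph{unseparated} for a large group if, in
every row of the group, two of the three words agree.

Fix a large group. We first show that a set of words with no unseparated
triple has size at most $7S$. Write the group as $I\cup I'\cup\{j\}$ with
$|I|=|I'|=k-1$. Repeatedly delete a word whose restriction to one of these
three sets is shared with at most one other remaining word. This deletes at
most $2(2q^{k-1}+q)\le6S$ words. No two remaining words agree on two of the
three sets, since a third word agreeing with one of them on the last set
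would complete an unseparated triple.

Represent each remaining word by an edge joining its restrictions to $I$
and $I'$, coloured by its symbol in row $j$. These edges are distinct, and
each colour class is a matching. Each class is also induced, because an
edge joining two edges of the same colour would give an unseparated triple.
So at most $S$ words remain, as required.

Call a word $c$ \emph{poor} for a large group if there do not exist $u$
disjoint pairs of words that each form an unseparated triple with $c$. In
that case, some set $X_c$ of fewer than $2u$ other words meets all such
pairs. Join each poor word $c$ to the poor words in $X_c$. This graph has
average degree less than $4u$. By Tur\'an's theorem, it has an independent
set containing at least a $1/(4u+1)$ fraction of the poor words. That set
contains no unseparated triple. Hence at most $7(4u+1)S$ words are poor for
the group.

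Call a word \emph{poor} for a small group if fewer than $u$ other words
agree with it on the whole group. There are at most $uq^{k-1}\le uS$ such
words.

It remains to show that every word is poor for some group. Suppose that $c$
is not. We can then greedily choose $u-1$ distinct further words: for each
large group, a pair that forms an unseparated triple with $c$, and for each
small group, a word that agrees with $c$ on it. The complete multipartite
graph with parts of sizes $w_2,\ldots,w_s$ has $u-1$ vertices and matching
number $\nu\ge r$. So the chosen words can be distributed among sets
$C_2,\ldots,C_s$ of these sizes, with the two words of each chosen pair in
different sets. With $C_1=\{c\}$, no row separates $C_1,\ldots,C_s$. This
contradiction shows that the family has $O(S)$ words.
\end{proof}

\end{document}
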